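\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{\fill}

\begin{center}
{\large\bf Stellar cooling limits long-range forces\\ coupled to electron number}
\end{center}

\vspace{\fill}

\begin{center}
\large Abstract
\end{center}
\begin{quote}
Electron number has an electroweak anomaly. If it sources a force of range
$\lambda$, the longitudinal mode of the mediator couples at two loops to
electron and nucleon spins and drains energy from stars. We compute these
couplings for arbitrary masses of the vector-like fermions that cancel the
anomaly, and we bound them from below. If those fermions have a common mass
above 100 GeV, red giants require
$\alpha_L<2.1\times10^{-60}\,(R_\odot/\lambda)^2$. At $\lambda=R_\odot$ this is
six orders of magnitude below the solar neutrino limit and two below the limit
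from kaon decays. For a mass of 1 TeV the coefficient drops to
$9\times10^{-62}$. A sum rule gives a second bound, weaker but still below the
kaon limit, which allows for unequal masses and for any mixing with the $Z$.
Neither bound applies to anomaly-free charges such as $L_e-L_\mu$.
\end{quote}

\vspace{\fill}
\end{titlepage}

Ever since Lee and Yang asked whether baryon number is the source of a field
\cite{lee}, and the same question was put for lepton number \cite{okun}, the
strength allowed to such forces has kept shrinking. Let a vector boson $X$ of
mass $\eta=1/\lambda$ couple to electron number $L_e$ with strength $g_L$, and
let $\alpha_L=g_L^2/4\pi$. Free-fall experiments now reach
$\alpha_L\sim10^{-51}$ \cite{micro}. Grifols and Mass\'o \cite{gm} noticed that
the potential of the solar electrons would disturb neutrino oscillations, and
obtained
\begin{equation}
\alpha_L\le6.4\times10^{-54}\qquad(\lambda\gtrsim R_\odot).
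\label{gm}
\end{equation}
Other oscillation analyses \cite{osc,coloma} have not lowered this figure. The
global fit of ref.~\cite{coloma} limits the coupling to
$L_e-\frac12(L_\mu+L_\tau)$ to $9.8\times10^{-27}$. That charge acts on
oscillations like $L_e$ with a potential $3/2$ times as large, so the fit
amounts to $\alpha_L\le1.1\times10^{-53}$. Searches with cosmic neutrinos
\cite{ba} and with DeepCore \cite{garg} have concentrated on anomaly-free
charges.

A second family of limits exploits the longitudinal mode of $X$. It couples to
the divergence of the current with strength $1/f$, where
\begin{equation}
f=\frac{\eta}{g_L},\qquad
\alpha_L=\frac{\eta^2}{4\pi f^2}
=6.4\times10^{-57}\left(\frac{\rm TeV}{f}\right)^2
\left(\frac{R_\odot}{\lambda}\right)^2 .
\label{f}
\end{equation}
The divergence due to neutrino masses probes values of $f$ below a TeV
\cite{dror}. The divergence due to the anomaly is more effective. Dror, Lasenby
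and Pospelov \cite{dlp} showed that it makes the longitudinal mode behave as an
axion coupled to $W$ and $Z$ bosons, and so induces $K^+\to\pi^+X$. Present
limits on this branching ratio ${\cal B}$ are of order $10^{-11}$ \cite{kaon}.
As we recall below, they imply
\begin{equation}
\alpha_L<3.5\times10^{-58}\,\frac{{\cal B}_{\rm max}}{10^{-11}}
\left(\frac{R_\odot}{\lambda}\right)^2 .
\label{kaon}
\end{equation}
To our knowledge this is the strongest existing constraint on the force at
solar and longer ranges.

In this paper we go beyond eq.~(\ref{kaon}) by following the anomaly into
stars. Several of the ingredients are known. Ref.~\cite{dlp} applied stellar
axion limits to vectors that have axial couplings at tree level. An axion
coupled to gauge bosons acquires couplings to fermions through loops
\cite{sred,bauer}. Craig, Hook and Kasko \cite{chk} used the leading logarithm
of this effect to derive red giant and supernova limits on a ``photophobic''
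axion, and the non-logarithmic term for the electron has recently been given in
the limit of large masses \cite{choi}. Joining refs.~\cite{dlp} and \cite{chk},
a step we have not found in the literature, already suggests the order of
magnitude of our result. It does not yet give a limit on $\alpha_L$, because the
logarithm contains an unknown scale that may be close to $m_Z$, and because the
$SU(2)$ and hypercharge terms have opposite signs. We deal with the first
problem by keeping the full mass dependence of the two-loop amplitude, and with
the second by means of a sum rule.

It costs nothing to treat the general charge
$q_eL_e+q_\mu L_\mu+q_\tau L_\tau+q_BB$. The known fermions contribute $A/2$ to
the $X\,SU(2)^2$ anomaly and $-A/2$ to the $X\,Y^2$ anomaly, where
\begin{equation}
A=q_e+q_\mu+q_\tau+3q_B .
\end{equation}
We take $A>0$; electron number has $A=1$. Our hypothesis is that these anomalies
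are cancelled by colorless Dirac multiplets $\Psi_i$ that are vector-like under
the Standard Model group and do not mix with the known fermions. Their masses
$M_i$ come from the breaking of $U(1)_X$ by electroweak singlets. We take
$M_i\ge100$ GeV, roughly the LEP limit for charged particles.
Eq.~(\ref{kaon}) also presupposes masses that respect the electroweak symmetry.
The alternative, chiral fermions that get their mass from the Higgs doublet
alone, is excluded in the perturbative regime by LHC data \cite{chiral}.

Let $\Psi_i$ have $SU(2)$ dimension $d_i$, Dynkin index $T_i$ and hypercharge
$Y_i$, with $Q=T_3+Y$. Let $x_i$ be the $X$ charge of its left-handed part minus
that of its right-handed part. Anomaly cancellation reads
\begin{equation}
\sum_iw_i=\sum_iv_i=1,\qquad
w_i=-\frac{2x_iT_i}{A},\quad v_i=\frac{2x_id_iY_i^2}{A}.
\label{weights}
\end{equation}
Apart from neutral fermions, the minimal solution \cite{duerr} has one doublet
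$D$, with $Y=-\frac12$ and $(w,v)=(1,-1)$, and one singlet $S$, with $Y=-1$ and
$(w,v)=(0,2)$.

At stellar energies $E\gg\eta$ we may replace the longitudinal mode by the
Goldstone boson $\varphi=f\theta$, with errors of order $\eta/E$. The masses of
quarks and charged leptons respect $U(1)_X$, so $\varphi$ does not couple to them
at tree level. Gauge invariance fixes its coupling to the heavy fermions to be
$-M_ie^{ix_i\theta}\bar\Psi_{iL}\Psi_{iR}+{\rm h.c.}$ What we need is the induced
coupling to a light fermion $\psi$,
\begin{equation}
{\cal L}=\tfrac12\,C_\psi\,\partial_\mu\theta\;\bar\psi\gamma^\mu\gamma_5\psi,
\qquad g_\psi=\frac{C_\psi m_\psi}{f}.
\label{C}
\end{equation}
It first arises at two loops, from a $\Psi_i$ triangle whose two gauge bosons end
on the $\psi$ line. There is no $\varphi$--$Z$ mixing at this order: such an
amplitude would contain one $\epsilon$ tensor, and there is only one momentum and
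one free index with which to saturate it.

The triangle is finite and is given in eqs.~(9) and (10) of the second paper of
ref.~\cite{dlp}. To first order in the momentum of $\varphi$, both gauge bosons
carry the same Euclidean momentum squared $t$. The denominator then depends only
on the sum $z$ of the two Feynman parameters. Up to an overall sign, which can
be absorbed in $\theta$, the vertex is
\begin{equation}
\frac{A\,\theta}{8\pi}\left[\alpha_2F_W(t)\,W^a_{\mu\nu}\tilde W^{a\mu\nu}
-\alpha_1F_B(t)\,B_{\mu\nu}\tilde B^{\mu\nu}\right],
\label{vertex}
\end{equation}
\begin{equation}
F_W=\sum_iw_iF_i,\quad F_B=\sum_iv_iF_i,\quad
F_i(t)=\int_0^1\frac{dz}{1+z(1-z)\,t/M_i^2}.
\label{F}
\end{equation}
Here $\tilde B^{\mu\nu}=\frac12\epsilon^{\mu\nu\rho\sigma}B_{\rho\sigma}$,
$\alpha_2=0.0338$ and $\alpha_1=\alpha_2s_w^2/c_w^2$, with
$s_w^2=1-c_w^2=0.231$.

For the second loop, consider first a massless vector $V$ with a vertex
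$\kappa\,\theta\,V_{\mu\nu}\tilde V^{\mu\nu}$ and couplings $e_L$, $e_R$ to the
two chiralities of $\psi$. A constant $\partial_\mu\theta$ inserts the factor
$4\kappa\,\epsilon^{\mu\nu\rho\sigma}\partial_\mu\theta\,k_\rho$ in the $V$ line
of the fermion self-energy. This factor is transverse to $k$, so the result is
gauge independent. At zero external momentum, the angular average
$k_\rho k_\lambda\to g_{\rho\lambda}k^2/4$ and the identity
$\epsilon^{\mu\nu\rho\sigma}\gamma_\nu\gamma_\rho\gamma_\sigma
=\pm6i\gamma^\mu\gamma_5$ supply a factor $6/4$. The measure
$t\,dt/16\pi^2$ and the two $V$ propagators supply $dt/16\pi^2t$. The axial part
of the result is therefore
\begin{equation}
C_\psi=\frac{6}{16\pi^2}\int_0^\infty\frac{dt}{t}\,\kappa(t)\,(e_L^2+e_R^2),
\label{abelian}
\end{equation}
with a sign common to all species. The vector part multiplies a current that
only weak processes fail to conserve, and can be dropped.

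To restore the gauge boson masses, define
\begin{equation}
y_W=\frac{t}{t+m_W^2},\qquad y=\frac{t}{t+m_Z^2},\qquad\bar y=1-y .
\end{equation}
The charged bosons contribute $4\pi\alpha_2\,y_W^2/2$ to $e_L^2$. The fields $W^3$
and $B$ reach the fermion through a photon or a $Z$. In units of their gauge
couplings, their effective charges are
\begin{equation}
\begin{aligned}
W^3:&\quad s_w^2Q+(T_3-s_w^2Q)\,y=s_w^2Q\,\bar y+T_3\,y,\\
B:&\quad c_w^2Q-(T_3-s_w^2Q)\,y=c_w^2Q\,\bar y+Y\,y .
\end{aligned}
\end{equation}
Eqs.~(\ref{vertex}) and (\ref{abelian}) then give
\begin{equation}
\begin{aligned}
C_\psi=KA\int_0^\infty\frac{dt}{t}\,\Big\{
&F_W\Big[\tfrac12y_W^2+\sum_{L,R}(s_w^2Q\,\bar y+T_3\,y)^2\Big]\\
&-\frac{s_w^4}{c_w^4}\,F_B\sum_{L,R}(c_w^2Q\,\bar y+Y\,y)^2\Big\},
\end{aligned}
\label{master}
\end{equation}
where the sums run over the chiralities of $\psi$ and
\begin{equation}
K=\frac{3\alpha_2^2}{16\pi^2}=2.17\times10^{-5}.
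\end{equation}
No cutoff appears. The integral converges at large $t$ because the $F_i$ fall
off. It converges at small $t$ because $F_W(0)=F_B(0)=1$, so that the two-photon
terms cancel. This also justifies our neglect of $m_\psi$ in the loop.

Suppose first that the heavy fermions have a common mass $M$, so that
$F_W=F_B=F$. For the electron, eq.~(\ref{master}) becomes
\begin{equation}
C_e=KA\int_0^\infty\frac{dt}{t}\,F\left[\frac{y_W^2}{2}
+\Big(1-\frac{5s_w^4}{c_w^4}\Big)\frac{y^2}{4}
+\frac{s_w^2}{c_w^2}(1-4s_w^2)\,y\bar y\right].
\label{Ce}
\end{equation}
The three coefficients are $0.5$, $0.137$ and $0.023$, all positive. Since
$y_W\ge y$, the bracket is at least $0.637\,y^2$. Partial fractions give
\begin{equation}
\int_0^\infty\frac{dt}{t}\,F\,y^2
=\int_0^1dz\;h\!\left(\frac{M^2}{z(1-z)\,m_Z^2}\right),
\end{equation}
\begin{equation}
h(\rho)=\int_0^\infty\frac{\rho\,\xi\,d\xi}{(\xi+1)^2(\xi+\rho)}
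=\frac{\rho\,(\rho\ln\rho-\rho+1)}{(\rho-1)^2}.
\end{equation}
For $\rho>1$ we have
\begin{equation}
h(\rho)-(\ln\rho-1)=\frac{(2\rho-1)\ln\rho-(\rho-1)}{(\rho-1)^2}>0,
\end{equation}
because $\rho\ln\rho>\rho-1$. Using $\int_0^1dz\,\ln[z(1-z)]=-2$, we obtain
\begin{equation}
\int_0^\infty\frac{dt}{t}\,F\,y^2\ge\ell\equiv1+\ln\frac{M^2}{m_Z^2},
\qquad C_e\ge0.637\,KA\,\ell .
\label{ell}
\end{equation}
For $M=100$ GeV, $\ell=1.18$; for $M=1$ TeV, $\ell=5.79$.

Emission of $\varphi$ by electrons delays helium ignition and brightens the tip
of the red giant branch. Globular clusters give $|g_e|<1.5\times10^{-13}$ at 95\%
C.L. \cite{stran}, and an independent analysis finds nearly the same value
\cite{capo}. (A stronger white dwarf limit has been reported \cite{tuc}; we do
not use it.) From eqs.~(\ref{C}) and (\ref{ell}),
$f>4.7\times10^4A\,\ell$ GeV, that is
\begin{equation}
\alpha_L<\frac{2.9\times10^{-60}}{A^2\ell^2}
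\left(\frac{R_\odot}{\lambda}\right)^2 .
\label{main}
\end{equation}
For the force coupled to electron number this means
\begin{equation}
\alpha_L<\left(\frac{R_\odot}{\lambda}\right)^2\times
\begin{cases}
2.1\times10^{-60}, & M\ge100\ {\rm GeV},\\
9\times10^{-62}, & M\ge1\ {\rm TeV}.
\end{cases}
\label{numbers}
\end{equation}
The first line improves on eq.~(\ref{gm}) by a factor $3\times10^6$ at
$\lambda=R_\odot$, and by more at longer ranges. The two lines improve on
eq.~(\ref{kaon}), taken with ${\cal B}_{\rm max}=10^{-11}$, by factors of about
$170$ and $4000$.

Equal masses are not essential. In the minimal model $F_W=F_D$ and
$F_B=F_D+2(F_S-F_D)$. If $M_S\le M_D$, then $F_B\le F_W$, which can only raise
$C_e$, and eq.~(\ref{main}) holds with $M=M_D$. If $M_S>M_D$, the coefficient of
$-F_B$ in eq.~(\ref{master}) is at most $5s_w^4/4c_w^4=0.113$, and
$\int(F_S-F_D)\,dt/t=\ln(M_S^2/M_D^2)$. One then replaces $\ell$ by
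$\ell-0.36\ln(M_S^2/M_D^2)$, as long as this is positive. A large hierarchy could
thus cancel $C_e$. So could a suitably chosen $X$--$Z$ mass mixing, which shifts
each $C_\psi$ by $\zeta\,T_3(\psi_L)$ with a common $\zeta$.

Such cancellations cannot hide the force from electrons and nucleons at once.
Consider
\begin{equation}
N=20\,C_u+31\,C_d-11\,C_e .
\end{equation}
With these three weights, the sums of $T_3$ and of $Y_L^2+Y_R^2$ both vanish:
$20-31+11=0$ and $20\cdot17+31\cdot5-11\cdot45=0$. Hence $N$ is independent of
$\zeta$ and contains no hypercharge logarithm. The weighted sums of $1$, $QT_3$,
$Q^2$ and $Q(Y_L+Y_R)$ are $40$, $19/3$, $4/3$ and $-11/3$. Eq.~(\ref{master})
therefore yields the sum rule
\begin{equation}
\begin{aligned}
\frac{N}{KA}=\int_0^\infty\frac{dt}{t}\,\Big\{
&F_W\Big[20\,y_W^2+10\,y^2+\frac{38}{3}s_w^2\,y\bar y\Big]\\
&+\frac{22}{3}\frac{s_w^4}{c_w^2}\,F_B\,y\bar y
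+\frac83s_w^4\,(F_W-F_B)\,\bar y^2\Big\}.
\end{aligned}
\label{sumrule}
\end{equation}
The last three coefficients are $2.926$, $0.509$ and $0.142$. To bound these
terms, note that $\int y\bar y\,dt/t=1$. Jensen's inequality applied to
eq.~(\ref{F}) gives $0\le1-F_i\le t/(t+6M_i^2)$. With
$\rho_i=6M_i^2/m_Z^2\ge7.2$, it follows that
\begin{equation}
\begin{aligned}
0\le a_i&\equiv\int_0^\infty\frac{dt}{t}\,(1-F_i)\,y\bar y
\le\frac{h(\rho_i)}{\rho_i}<0.21,\\
0\le b_i&\equiv\int_0^\infty\frac{dt}{t}\,(1-F_i)\,\bar y^2
\le\frac1{\rho_i}<0.14 .
\end{aligned}
\end{equation}
Assume that all $w_i\ge0$, which is automatic if only one multiplet carries weak
isospin. Let $M$ now be the smallest mass with $w_i>0$. By eq.~(\ref{ell}), the
first two terms of eq.~(\ref{sumrule}) add up to at least $30\,\ell$, and so
\begin{equation}
\begin{aligned}
\frac{N}{KA}&\ge30\,\ell+3.435-\sum_iw_i\,(2.926\,a_i+0.142\,b_i)\\
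&\qquad-\sum_iv_i\,(0.509\,a_i-0.142\,b_i)\\
&\ge30\,\ell+2.8-0.11\sum_i|v_i| .
\end{aligned}
\end{equation}
Thus $N\ge30KA\,\ell$ whenever $\sum_i|v_i|\le25$. In the minimal model this sum
equals 3.

We pass to nucleons with the lattice spin fractions $\Delta u=0.847$,
$\Delta d=-0.407$ and $\Delta s=-0.035$ \cite{lattice}. Since $C_s=C_d$,
\begin{equation}
C_p=0.847\,C_u-0.442\,C_d,\qquad C_n=-0.407\,C_u+0.812\,C_d,
\end{equation}
and therefore $N=56.8\,C_p+69.1\,C_n-11\,C_e$. The duration of the SN~1987A
neutrino burst requires \cite{carenza}
\begin{equation}
g_n^2+0.61\,g_p^2+0.53\,g_ng_p\lesssim8.26\times10^{-19}.
\label{sn}
\end{equation}
By the Cauchy--Schwarz inequality, the largest value of
$(69.1\,g_n+56.8\,g_p)^2$ in this ellipse is
\begin{equation}
8.26\times10^{-19}\;
\frac{0.61\cdot69.1^2-0.53\cdot69.1\cdot56.8+56.8^2}{0.61-0.265^2}
=(7.9\times10^{-8})^2 .
\end{equation}
Adding the red giant limit on $g_e$, we find
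$N/f\lesssim8.8\times10^{-8}\ {\rm GeV}^{-1}$. Hence
$f\gtrsim7.4\times10^3A\,\ell$ GeV, or
\begin{equation}
\alpha_L\lesssim\frac{1.2\times10^{-58}}{A^2\ell^2}
\left(\frac{R_\odot}{\lambda}\right)^2 ,
\label{robust}
\end{equation}
whatever the mass splittings among the multiplets and the mixing with the $Z$.
For $A=1$ the coefficient is $9\times10^{-59}$ at $M=100$ GeV and
$4\times10^{-60}$ at $M=1$ TeV. These are about 4 and 100 times below
eq.~(\ref{kaon}).

Eq.~(\ref{master}) can be checked against three known limits. First, the
coefficient of $\ln M^2$ is $KA\,[\frac34-(s_w/c_w)^4(Y_L^2+Y_R^2)]$, in
agreement with refs.~\cite{bauer,chk}. Second, for $M\gg m_Z$ eq.~(\ref{Ce})
tends to $KA\,[0.637\,\ell+0.023+\ln(m_Z/m_W)]$. If $m_W$ is set equal to $m_Z$
in the logarithm, the constant is the one that follows from eqs.~(26) and (27)
of ref.~\cite{choi}. Third, a top quark inside the $W$ loop multiplies the
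integrand by $t/(t+m_t^2)$. For $M\gg m_t$, CKM unitarity then leaves the
operator $\partial_\mu\theta\,\bar s_L\gamma^\mu d_L$ with a coefficient of modulus
\begin{equation}
k=\tfrac12KA\,|V_{ts}V_{td}|\;h(m_t^2/m_W^2)\simeq4.6\times10^{-9}A ,
\end{equation}
and $h$ is the loop function found in ref.~\cite{dlp}. The width
$k^2m_K^3(1-m_\pi^2/m_K^2)^3/64\pi f^2$ corresponds to
${\cal B}=1.8\times10^{-10}A^2({\rm TeV}/f)^2$, which is eq.~(\ref{kaon}). A
finite $M$ lowers $k$, so our comparisons have favored the kaon limit.

The inequalities above hold for the two-loop amplitude. At higher orders, the
running of the gauge couplings lowers $C_e$ and a three-loop top quark term
raises it. For $M\le10$ TeV each effect is about 10\% or less \cite{choi}. The
resummed coupling continues to grow at larger $M$, so there one may safely use
the bound at 10 TeV. In eq.~(\ref{robust}), the spin fractions and the QCD
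running of the singlet axial current affect $f$ by roughly 20\%. Moreover,
eq.~(\ref{sn}) is an energy-loss criterion with no confidence level attached.
The factor of 4 gained by eq.~(\ref{robust}) at $M=100$ GeV is comparable to
these uncertainties. The other gains we have quoted are far larger.

As for the domain of validity, we have needed only that $\eta$ be well below the
core temperature of a red giant, about 10 keV. The force need not span the Sun,
and the first line of eq.~(\ref{numbers}) stays below the number in
eq.~(\ref{gm}) down to $\lambda\simeq400$ km. For the baryonic force of Lee and
Yang, $A=3$ and eq.~(\ref{main}) gives
$\alpha_B<2.3\times10^{-61}(R_\odot/\lambda)^2$. For $A=0$, as with $L_e-L_\mu$
or $B-3L_e$, our argument gives nothing and the existing limits stand. The
oscillation limits also have the merit of not depending on how the anomaly is
cancelled. Ours could be weakened by tuning outside the stated hypotheses, for
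instance with weights $w_i$ of both signs or with mixing between heavy and light
fermions.

It remains to ask whether the stellar medium could suppress the emission. In
view of the kaon limit we need only consider $f\gtrsim1$ TeV. Stellar
temperatures are then far too low to restore $U(1)_X$. The plasma adds to
$\eta^2$ a term of order $g_L^2\omega_p^2/e^2$, where $\omega_p$ is the plasma
frequency. Its relative size is $(\omega_p/ef)^2$, which does not depend on
$\lambda$ and is below $10^{-8}$ even in a supernova core. Finally, for such $f$
eq.~(\ref{Ce}) gives $g_e\lesssim10^{-10}$, so the bosons leave a red giant
freely, while nucleon couplings large enough to trap them in a supernova are
themselves excluded by the SN~1987A data \cite{lella}. The medium therefore does
not invalidate eqs.~(\ref{main}) and (\ref{robust}).

\begin{thebibliography}{99}

\bibitem{lee} T.D. Lee and C.N. Yang, Phys. Rev. 98 (1955) 1501.

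\bibitem{okun} L.B. Okun, Phys. Lett. B 382 (1996) 389, and references therein.

\bibitem{micro} P. Touboul et al., Phys. Rev. Lett. 129 (2022) 121102;
P. Fayet, Phys. Rev. D 99 (2019) 055043.

\bibitem{gm} J.A. Grifols and E. Mass\'o, Phys. Lett. B 579 (2004) 123.

\bibitem{osc} A.S. Joshipura and S. Mohanty, Phys. Lett. B 584 (2004) 103;
M.C. Gonzalez-Garcia, P.C. de Holanda, E. Mass\'o and R. Zukanovich Funchal,
JCAP 01 (2007) 005; A. Bandyopadhyay, A. Dighe and A.S. Joshipura,
Phys. Rev. D 75 (2007) 093005.

\bibitem{coloma} P. Coloma, M.C. Gonzalez-Garcia and M. Maltoni,
JHEP 01 (2021) 114, arXiv:2009.14220, Table 2.

\bibitem{ba} M. Bustamante and S.K. Agarwalla,
Phys. Rev. Lett. 122 (2019) 061103.

\bibitem{garg} G. Garg, J. Krishnamoorthi, A. Kumar and S.K. Agarwalla,
arXiv:2601.01220 and arXiv:2606.03443.

\bibitem{dror} J.A. Dror, Phys. Rev. D 101 (2020) 095013;
M. Ekhterachian, A. Hook, S. Kumar and Y. Tsai, Phys. Rev. D 104 (2021) 035034.

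\bibitem{dlp} J.A. Dror, R. Lasenby and M. Pospelov,
Phys. Rev. Lett. 119 (2017) 141803, arXiv:1705.06726;
Phys. Rev. D 96 (2017) 075036, arXiv:1707.01503.

\bibitem{kaon} D. Guadagnoli et al., arXiv:2503.05865. For the present status of
anomalous vectors in rare decays, see L. Di Luzio, M. Nardecchia, S. Scacco and
C. Toni, arXiv:2603.04394.

\bibitem{sred} M. Srednicki, Nucl. Phys. B 260 (1985) 689.

\bibitem{bauer} M. Bauer, M. Neubert and A. Thamm, JHEP 12 (2017) 044;
M. Bauer, M. Neubert, S. Renner, M. Schnubel and A. Thamm,
JHEP 04 (2021) 063, arXiv:2012.12272.

\bibitem{chk} N. Craig, A. Hook and S. Kasko, JHEP 09 (2018) 028,
arXiv:1805.06538.

\bibitem{choi} K. Choi, S.H. Im, H. Seong and H. Song, arXiv:2612.03382.

\bibitem{chiral} D. Barducci, L. Di Luzio, M. Nardecchia and C. Toni,
arXiv:2311.10130. For masses of mixed origin, which we do not treat, see
L. Di Luzio, M. Nardecchia and C. Toni, arXiv:2204.05945.

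\bibitem{duerr} M. Duerr, P. Fileviez P\'erez and M.B. Wise,
Phys. Rev. Lett. 110 (2013) 231801.

\bibitem{stran} O. Straniero et al., Astron. Astrophys. 644 (2020) A166,
arXiv:2010.03833.

\bibitem{capo} F. Capozzi and G. Raffelt, Phys. Rev. D 102 (2020) 083007.

\bibitem{tuc} L. Fleury et al., arXiv:2511.21676.

\bibitem{lattice} J. Liang, Y.-B. Yang, T. Draper, M. Gong and K.-F. Liu,
Phys. Rev. D 98 (2018) 074505.

\bibitem{carenza} P. Carenza et al., JCAP 10 (2019) 016 and erratum,
arXiv:1906.11844.

\bibitem{lella} A. Lella et al., Phys. Rev. D 109 (2024) 023001.

\end{thebibliography}

\end{document}
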